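\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wh}{\widehat}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title{On the Tao--Vu theorem on sum-avoiding sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite set in an Abelian group with no sum-avoiding subset of size greater than $k$. We prove that all but $k^{O(k)}$ elements of $A$ lie in at most $k$ finite subgroups, in each of which $A$ has density at least $\exp(-k^{O(k)})$, and that the density can be forced to be doubly exponentially small in $k$.
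\end{abstract}

\maketitle

\section{Introduction}

A subset $B$ of a finite set $A$ in an Abelian group is \emph{sum-avoiding} if $b+b'\notin A$ for all distinct $b,b'\in B$, and $\phi(A)$ denotes the largest size of such a subset. A union of $k$ finite subgroups has $\phi\leq k$. Our main result is a quantitative converse.

\begin{theorem}\label{thm.main}
Suppose that $k\geq 2$ and $A$ is a finite subset of an Abelian group with $\phi(A)\leq k$. Then there are finite subgroups $H_1,\dots,H_m$, with $0\leq m\leq k$, such that
\begin{equation*}
|A\setminus(H_1\cup\dots\cup H_m)|\leq k^{O(k)}\quad\text{and}\quad |A\cap H_i|\geq \exp(-k^{O(k)})|H_i|\text{ for all }i.
\end{equation*}
Moreover, either $m<k$ or the subgroups cover $A$.
\end{theorem}

The quantity $\phi(A)$ goes back to Erd\H{o}s and Moser \cite{erd}, who asked how small it can be for a set of $n$ integers. Choi \cite{cho} published a logarithmic lower bound, Sudakov, Szemer\'edi and Vu \cite{ssv} gave the first superlogarithmic one, and after work of Dousse \cite{dou} and Shao \cite{sha} this was raised to $\log^{1+c}n$ by Sanders \cite{sanem}; see also \cite{bek,zhi}. Ruzsa \cite{ruz} constructed sets with $\phi\leq\exp(O(\sqrt{\log n}))$.

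Our concern is with groups that have torsion. Here Tao and Vu \cite[Theorem 1.2]{tv} proved the qualitative form of Theorem \ref{thm.main}: the size of the uncovered set and the reciprocals of the densities are at most some constant depending only on $k$. Write $C(k)$ for the least such constant. Their proof uses nonstandard analysis and supplies no value for it, and we know of no explicit upper bound before the one above.

If we only ask for one subgroup holding a large part of $A$ then one exponential disappears.

\begin{theorem}\label{thm.one}
There is an absolute $C>0$ such that the following holds. Suppose that $k\geq 2$ and $A$ is a finite subset of an Abelian group with $\phi(A)\leq k$ and $|A|\geq k^{Ck}$. Then there is a finite subgroup $H$ with
\begin{equation*}
|A\cap H|\geq\exp(-O(\log^4k))|A|\quad\text{and}\quad |H|\leq\exp(O(k^2\log^6k))|A|.
\end{equation*}
\end{theorem}

For instance, a set $A\subset\Z/p\Z$ with $p$ prime and $\phi(A)\leq k$ has either size at most $k^{O(k)}$ or density at least $\exp(-k^{2+o(1)})$.

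Our proofs do not follow \cite{tv}. The analytic input is the almost-periodicity lemma of Croot and Sisask \cite{cs}, used as in Sanders' work on Roth's theorem \cite{sanroth}: one takes an $L^p$-norm with $p$ logarithmic, adds the almost-periods to themselves many times, and passes to a large spectrum. From this we get either a subgroup or a real-valued function which is additive on a very long sumset. Such a function stands in for the order on $\Z$, and lets us run a version of the greedy argument of \cite{cho}. The strength of almost-periodicity is what gives the exponent $2+o(1)$ in Theorem \ref{thm.one}; Theorem \ref{thm.main} is much less sensitive to it.

In the other direction, simple examples (see \S\ref{sec.ex}) show that the size of the uncovered set in Theorem \ref{thm.main}, and the ratio $|H|/|A\cap H|$ in Theorem \ref{thm.one}, can be exponential in $k$. The second exponential in Theorem \ref{thm.main} is also needed.

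\begin{theorem}\label{thm.lower}
Suppose that $k\geq 3$ and $E\in\N$. Then there is a subset $A$ of a finite Abelian group with $\phi(A)\leq k$ and the following property. If subgroups $H_1,\dots,H_m$ cover all but at most $E$ elements of $A$, then
\begin{equation*}
|A\cap H_i|\leq 2^{1-2^{k-2}/m}|H_i|\text{ for some }i.
\end{equation*}
\end{theorem}

Theorems \ref{thm.main} and \ref{thm.lower} together give, for large $k$,
\begin{equation*}
\exp(\exp(\Omega(k)))\leq C(k)\leq\exp(\exp(O(k\log k))),
\end{equation*}
so that $\log\log C(k)=k^{1+o(1)}$. We do not determine whether the factor $\log k$ is needed, nor whether $k^{2+o(1)}$ can be lowered to $k^{1+o(1)}$ in Theorem \ref{thm.one}.

\section{Notation}

Throughout, $G$ is a discrete Abelian group and all implied constants are absolute and effective. We write $nX$ for the $n$-fold sumset of $X$, and $\mu_X:=1_X/|X|$ for finite non-empty $X$. Convolutions and $\ell^p$-norms on $G$ are taken with respect to counting measure, and $\tau_t(f)(x):=f(x+t)$. The dual group $\wh G$ is compact and carries its Haar probability measure, and $\wh f(\gamma):=\sum_xf(x)\overline{\gamma(x)}$.

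Distinct elements $a,a'\in A$ are \emph{neighbours} if $a+a'\in A$, so that $\phi(A)$ is the independence number of a graph on $A$. Pairs are always ordered. By Tur\'an's theorem every subgraph on $n$ vertices has average degree at least $n/\phi(A)-1$, which gives the following fact; it is also the starting point of \cite{ssv}.

\begin{lemma}\label{lem.turan}
Suppose that $\phi(A)\leq k$ and $Y\subset A$ has $|Y|\geq 2k$. Then at least $|Y|^2/2k$ pairs in $Y^2$ have their sum in $A$.
\end{lemma}

We need two standard results, for which see \cite[Corollary 6.29 and Theorem 2.31]{tvbook}.

\begin{lemma}[Pl\"unnecke--Ruzsa]\label{lem.pr}
Suppose that $X$ is finite and $|X+X|\leq K|X|$. Then $|aX-bX|\leq K^{a+b}|X|$ for all $a,b\in\N$.
\end{lemma}

\begin{lemma}[Balog--Szemer\'edi--Gowers]\label{lem.bsg}
Suppose that $K\geq 2$, $X$ and $Z$ are finite sets with $|Z|\leq|X|$, and at least $|X|^2/K$ pairs in $X^2$ have their sum in $Z$. Then there is $X'\subset X$ with $|X'|\geq K^{-O(1)}|X|$ and $|X'+X'|\leq K^{O(1)}|X'|$.
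\end{lemma}

\section{Three examples}\label{sec.ex}

Orbits of doubling modulo Mersenne numbers already appear in \cite{tv}. Let $W$ be a finite Abelian group and
\begin{equation*}
A:=\{1,2,\dots,2^{k-1}\}\times W\subset\Z/(2^k-1)\Z\times W.
\end{equation*}
Distinct elements with the same first coordinate are neighbours, so $\phi(A)\leq k$. A subgroup $H$ meeting $A$ projects onto the first factor, and so $|A\cap H|=k|H|/(2^k-1)$.

For the uncovered set, put $r:=\lfloor k/2\rfloor-1$, take a chain of subspaces $\mathbb{F}_2^r=V_0>V_1>\dots>V_r=\{0\}$, and let
\begin{equation*}
A:=\bigcup_{t=0}^r\{2^t\}\times V_t\subset\Z\times\mathbb{F}_2^r.
\end{equation*}
Among any three elements of $V_t$ two have their sum in $V_{t+1}$, so $\phi(A)\leq 2(r+1)\leq k$. The set has $2^{r+1}-1$ elements, and none lies in a finite subgroup.

The third example rests on the fact that a complete graph on $2^r$ vertices is a union of $r$ bipartite graphs. Thus $r$ subgroups are enough to absorb all the sums between $2^r$ unrelated cosets.

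\begin{proof}[Proof of Theorem \ref{thm.lower}]
Put $r:=k-2$, $\Omega:=\{-1,1\}^r$ and $N:=k2^{2^r}$, and let $W$ be a finite Abelian group with $|W|>E$. Let $G:=(\Z/2N\Z)^\Omega\times W$, and write $(e_\omega)_{\omega\in\Omega}$ for the standard basis of the first factor. For $1\leq j\leq r$ define a homomorphism
\begin{equation*}
\lambda_j:G\to\Z/2N\Z;\quad (v,w)\mapsto\sum_{\omega\in\Omega}\omega_jv_\omega,
\end{equation*}
and let $K_j$ be its kernel. Let $K_0$ be the subgroup of those $(v,w)$ for which every $v_\omega$ is even. Finally put
\begin{equation*}
X:=\{e_\omega:\omega\in\Omega\}\times W\quad\text{and}\quad A:=X\cup K_0\cup K_1\cup\dots\cup K_r.
\end{equation*}
The sum of $(e_\omega,w)$ and $(e_{\omega'},w')$ lies in $K_0$ if $\omega=\omega'$, and in $K_j$ if $\omega_j\neq\omega_j'$. Hence $A$ is a union of $r+2=k$ sets, in each of which all distinct elements are neighbours, and so $\phi(A)\leq k$.

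Suppose that a subgroup $H$ meets $s\geq 1$ of the cosets $\{e_\omega\}\times W$. Each $\lambda_j$ takes only the values $\pm1$ on $X$, so it maps $H$ onto $\Z/2N\Z$. It follows that $|H\cap K_j|=|H|/2N$ for $1\leq j\leq r$ and $|H\cap X|\leq 2|H|/2N$. The image of $H$ in $G/K_0\cong\mathbb{F}_2^\Omega$ has dimension at least $s$, so $|H\cap K_0|\leq 2^{-s}|H|$. As $s\leq 2^r$ we get
\begin{equation*}
|A\cap H|\leq(2^{-s}+k/2N)|H|\leq 2^{1-s}|H|.
\end{equation*}
Since $|W|>E$, each of the $2^r$ cosets meets some $H_i$, and so some $H_i$ has $s\geq 2^r/m$.
\end{proof}

\section{From almost-periods to orderings}\label{sec.cs}

A finite set $P$ of integers carries an additive function which is non-zero away from the origin, namely the identity. A finite subgroup carries no non-zero additive function at all. In this section we show that a set whose sumsets grow polynomially is a mixture of these two extremes.

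The order of growth will appear in an exponent, so we want it to be small. Covering arguments applied to a set of doubling $K$ give order $K^{O(1)}$, while almost-periodicity gives order $O(\log^4K)$ on a large subset.

\begin{lemma}[Croot--Sisask]\label{lem.cs}
Suppose that $p\geq 2$, $\epsilon\in(0,1]$, $f$ is finitely supported on $G$, and $Y,S\subset G$ are finite and non-empty with $|S+Y|\leq K|Y|$. Then there are $s\in S$ and $T\subset S$ with $|T|\geq(2K)^{-O(\epsilon^{-2}p)}|S|$ such that
\begin{equation*}
\|\tau_t(f\ast\mu_Y)-f\ast\mu_Y\|_p\leq\epsilon\|f\|_p\text{ for all }t\in T-s.
\end{equation*}
\end{lemma}

This is from \cite{cs}, in the form given in \cite[\S5]{sanroth}. It is stated there for finite groups. The general case follows because a finitely generated Abelian group has a finite quotient which is injective on any given finite set.

The next corollary is essentially due to Sanders \cite{sanbr,sanrev}, and the covering argument in it to Chang \cite{cha}. We give the proof in order to have the exact form that we need.

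\begin{corollary}\label{cor.growth}
Suppose that $K\geq 2$ and $X$ is finite and non-empty with $|X+X|\leq K|X|$. Then there are $T\subset X$ with $|T|\geq\exp(-O(\log^4K))|X|$ and $d=O(\log^4K)$ such that $P:=T\cup(-T)\cup\{0\}$ satisfies
\begin{equation*}
|nP|\leq(3n)^d|P|\text{ for all }n\in\N.
\end{equation*}
\end{corollary}

\begin{proof}
Put $\ell:=\log_2K$, $q:=\lceil32\ell\rceil$, $p:=2+\ell$ and $\epsilon:=1/8q$. Since $|X-X|\leq K^2|X|$, we can apply Lemma \ref{lem.cs} with $f=1_{X+X}$, $Y=-X$ and $S=X$. We get $T\subset X$ with $|T|\geq 2^{-O(\ell^4)}|X|$. Write $Q:=T-T$ and $F:=f\ast\mu_{-X}$. By the triangle inequality, every $t\in qQ$ has
\begin{equation*}
\|\tau_t(F)-F\|_p\leq 2q\epsilon(K|X|)^{1/p}\leq|X|^{1/p}/2.
\end{equation*}
As $F=1$ on $X$, there is some $x\in X$ with $F(x+t)>0$. Hence $qQ\subset 2X-2X$.

Let $r\in\N$ and $j:=\lfloor qr/4\rfloor$, so that $3j+1\leq qr$ and $j\geq 8r\ell-1$. By Lemma \ref{lem.pr},
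\begin{equation*}
|(3j+1)Q|\leq K^{4r}|X|\leq 2^{4r\ell+O(\ell^4)}|Q|.
\end{equation*}
We can therefore fix $r=O(\ell^3)$ such that $|(3j+1)Q|<2^j|Q|$, and then $j=O(\ell^4)$.

Let $\Lambda\subset 3Q$ be maximal such that the $2^{|\Lambda|}$ translates of $Q$ by subset sums of $\Lambda$ are disjoint. The last inequality shows that $|\Lambda|<j$. Maximality gives $3Q\subset\Span(\Lambda)+2Q$, where $\Span(\Lambda)$ is the set of combinations with coefficients in $\{-1,0,1\}$. By induction $(n+2)Q\subset n\Span(\Lambda)+2Q$, and so $|nQ|\leq(2n+1)^j|2Q|$ for all $n$.

Finally, $P\subset Q+\{-s,0,s\}$ for any $s\in T$, and $|2Q|\leq K^4|X|\leq 2^{O(\ell^4)}|P|$. The result follows.
\end{proof}

A function $\psi:Z\to\R$ on a subset $Z$ of $G$ is \emph{additive} if $\psi(x+y)=\psi(x)+\psi(y)$ whenever $x,y,x+y\in Z$. We get such functions by lifting characters which are close to $1$, as in the rectification arguments of Green and Ruzsa \cite{gr}.

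\begin{lemma}\label{lem.order}
Suppose that $d\geq 1$, $J\in\N$, and $P$ is a finite symmetric set containing $0$ with $|nP|\leq(3n)^d|P|$ for all $n\in\N$. Then there is a finite subgroup $H$ with $|H|\leq(2dJ)^{O(d)}|P|$, and an additive function $\psi:JP\to\R$ which does not vanish anywhere on $JP\setminus H$.
\end{lemma}

\begin{proof}
Put $\eta:=1/8J$. If $|(n+1)P|>(1+\eta)|nP|$ for all $n\leq n_0$ then $(1+\eta)^{n_0}\leq(3n_0+3)^d$, and this fails for some $n_0=O(d^2J^2)$. Hence there is $n=O(d^2J^2)$ such that $B:=nP$ has $|B+P|\leq(1+\eta)|B|$. Let
\begin{equation*}
\Gamma:=\{\gamma\in\wh G:|\wh{\mu_B}(\gamma)|\geq 1/2\}\quad\text{and}\quad H:=\{x\in G:\gamma(x)=1\text{ for all }\gamma\in\Gamma\}.
\end{equation*}

We first bound $H$. The $l$-fold convolution of $\mu_B$ is supported on $lB$, so by Parseval's theorem and the Cauchy--Schwarz inequality
\begin{equation*}
\int|\wh{\mu_B}|^{2l}\geq\frac1{|lB|},\quad\text{while}\quad\int_{\wh G\setminus\Gamma}|\wh{\mu_B}|^{2l}\leq\frac{4^{1-l}}{|B|}.
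\end{equation*}
Choose $l=O(d^2J^2)$ with $4^{l-1}\geq 2(3ln)^d\geq 2|lB|/|B|$. Then $\Gamma$ has measure at least $1/(2|lB|)$. For any finite $F\subset H$ we have $\wh{1_F}=|F|$ on $\Gamma$, so Parseval's theorem gives $|F|\geq|F|^2/(2|lB|)$. Thus $H$ is finite and $|H|\leq 2|lB|\leq(2dJ)^{O(d)}|P|$.

For $x\in P$ we have $\|\tau_x(\mu_B)-\mu_B\|_1\leq 2\eta$, and so $|1-\gamma(x)|\leq 4\eta$ for $\gamma\in\Gamma$. Hence $|1-\gamma(x)|\leq 1/2$ for all $x\in JP$. The principal argument $\psi_\gamma$ of $\gamma$ is then less than $\pi/3$ in absolute value on $JP$, so it is additive there. For each $x\in JP\setminus H$ pick $\gamma\in\Gamma$ with $\psi_\gamma(x)\neq 0$. A generic real linear combination of these finitely many functions is the required $\psi$.
\end{proof}

\section{The greedy argument relative to subgroups}\label{sec.greedy}

Throughout this section $k\geq 2$, $\phi(A)\leq k$, and $H_1,\dots,H_m$ are subgroups with $0\leq m\leq k$. We put
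\begin{equation*}
U:=A\setminus(H_1\cup\dots\cup H_m)\quad\text{and}\quad R:=4k^2.
\end{equation*}

In a set of positive integers, an element with only $j$ elements above it has at most $j$ neighbours, because the sums must lie above it. A large set therefore has a sum-avoiding subset with one element from each of many scales. We would like to argue in the same way in $U$, with the function from Lemma \ref{lem.order} providing the order.

The obstacle is that two elements of $U$ may have their sum in some $H_i$, and the third example shows that this can account for nearly all pairs. It is only common when many elements lie in a single coset $y+H_i$. If that coset has small order then we can enlarge $H_i$ to contain it. If not, we keep only sums of its elements, and $H_i$ causes no more trouble. This happens at most once for each $i$, so the losses from the subgroups and from the greedy argument add rather than multiply.

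\begin{proposition}\label{prop.step}
There is $M=k^{O(k)}$, depending only on $k$, such that if $|U|\geq M$ then either
\begin{enumerate}
\item (enlargement) some coset $y+H_i$, of order at most $2^M$ in $G/H_i$, contains at least $|U|/M$ elements of $U$;
\item (new subgroup) or there is a finite subgroup $H$ with $|H|\leq 2^M|U|$ and $|U\cap H|\geq|U|/M$.
\end{enumerate}
If $m=0$ then the second case holds with $|H|\leq\exp(O(k^2\log^6k))|U|$ and $|U\cap H|\geq\exp(-O(\log^4k))|U|$.
\end{proposition}

The last sentence is Theorem \ref{thm.one}. We need two lemmas, the first of which is a relative form of Lemma \ref{lem.turan}.

\begin{lemma}\label{lem.leaf}
Suppose that $Y\subset U$ has $|Y|\geq 2kR^m$. Then there is $Y'\subset Y$ with $|Y'|\geq R^{-m}|Y|$ such that either
\begin{enumerate}
\item $Y'$ lies in a coset $x+H_i$ with $2x\in H_i$;
\item or there is $Z\subset U$ with $|Y\cap Z|\leq|Y'|$ such that at least $|Y'|^2/4k$ pairs from $Y'$ have their sum in $Z$.
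\end{enumerate}
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,m\}$ write $H_I:=\bigcap_{i\in I}H_i$, with $H_\emptyset:=G$. Choose $I$ and $x$ to maximise $R^{|I|}|Y\cap(x+H_I)|$, and put $Y':=Y\cap(x+H_I)$. Comparison with $I=\emptyset$ shows that $|Y'|\geq R^{-m}|Y|$.

If $2x\in H_i$ for some $i\in I$ then we are in the first case. Otherwise no pair from $Y'$ has its sum in $H_i$ with $i\in I$. For $i\notin I$, maximality shows that each coset of $H_i$ has at most $|Y'|/R$ elements of $Y'$, so at most $|Y'|^2/R$ pairs have their sum in $H_i$. By Lemma \ref{lem.turan}, at least $(1/2k-k/R)|Y'|^2=|Y'|^2/4k$ pairs have their sum in $U$. These sums lie in $Z:=U\cap(2x+H_I)$, and $|Y\cap Z|\leq|Y'|$ by maximality again.
\end{proof}

The second lemma is the greedy argument itself.

\begin{lemma}\label{lem.descent}
Suppose that $\theta\geq 1$, $V\subset U$ has
\begin{equation*}
|V|\geq R^{2k+1}\theta\quad\text{and}\quad|(V+V)\cap(U\setminus V)|\leq\theta,
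\end{equation*}
and there is an additive function $\psi:V\to[1,J)$. Then $m\geq 1$, and some coset $y+H_i$ of order less than $2J$ contains at least $\theta$ elements of $U$.
\end{lemma}

\begin{proof}
Suppose that there is no such coset. Call $S\subset V$ \emph{closed} if $(S+S)\cap V\subset S$. We construct closed sets $V=S_0\supset S_1\supset\dots\supset S_{2k+1}$, and sets of indices $\emptyset=I_0\subset I_1\subset\cdots$, such that
\begin{equation*}
|S_{j+1}|\geq|S_j|/R\quad\text{and}\quad(S_j+S_j)\cap H_i=\emptyset\text{ for all }i\in I_j.
\end{equation*}
In particular $|S_j|/R\geq\theta$ for $j\leq 2k$. There are two possibilities at stage $j\leq 2k$.

First, suppose that for some $i\notin I_j$ there is a coset $y+H_i$ such that $E:=S_j\cap(y+H_i)$ has $|E|\geq|S_j|/R$. By assumption this coset has order at least $2J$. Let $S_{j+1}\subset S_j$ be the smallest closed set containing $E$, and put $I_{j+1}:=I_j\cup\{i\}$. We obtain $S_{j+1}$ from $E$ by repeatedly adjoining sums which lie in $V$. Since $\psi$ is additive and at least $1$, induction shows that each $s\in S_{j+1}$ is a sum of between $1$ and $\psi(s)$ elements of $E$. Every element of $S_{j+1}+S_{j+1}$ therefore lies in $ry+H_i$ for some $2\leq r<2J$, and so not in $H_i$.

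Otherwise we call the stage \emph{free}. Put $I_{j+1}:=I_j$, and let $S_{j+1}$ consist of the $\lceil|S_j|/R\rceil$ elements of $S_j$ with the largest values of $\psi$, breaking ties arbitrarily. If $u\in S_{j+1}$, $v\in S_j$ and $u+v\in V$, then $u+v\in S_j$ and $\psi(u+v)>\psi(u)$, so $u+v\in S_{j+1}$. In particular $S_{j+1}$ is closed.

Still at a free stage, fix $u\in S_{j+1}$ and count the $v\in S_j$ with $v=u$ or $u+v\in A$. We have just seen that at most $|S_{j+1}|\leq 2|S_j|/R$ have $u+v\in V$. At most $\theta$ have $u+v\in U\setminus V$. None has $u+v\in H_i$ with $i\in I_j$, and for each $i\notin I_j$ fewer than $|S_j|/R$ have $u+v\in H_i$. The total is at most
\begin{equation}\label{eqn.count}
(k+4)|S_j|/R<|S_j|/k.
\end{equation}

At most $m\leq k$ of the $2k+1$ stages are not free, so there are free stages $j_0<\dots<j_k$. Choose $v_a\in S_{j_a}$ for $a=k,k-1,\dots,0$ in turn. When we come to $v_a$, at most $k$ elements have been chosen and they all lie in $S_{j_a+1}$. By (\ref{eqn.count}) we can take $v_a$ to be neither equal to nor a neighbour of any of them. This gives a sum-avoiding set of size $k+1$, a contradiction.
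\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.step}]
We begin with the parameters. Let $\kappa=\exp(O(\log^4k))$ be the quantity arising in (\ref{eqn.T}) below, and put
\begin{equation*}
\beta:=\frac{R^{-4m}}{256k\kappa^2}\quad\text{and}\quad\theta:=R^{-2k-1}\beta|U|.
\end{equation*}
Then $|U|/\theta=k^{O(k)}$ depends only on $k$ and $m$. Put
\begin{equation*}
L:=\lceil|U|/\theta\rceil\text{ if }m\geq 1,\qquad L:=\lceil C'k^2\log^2k\rceil\text{ if }m=0,
\end{equation*}
where $C'$ is a large absolute constant, and let $J:=2^{L+1}$. We take $M=k^{O(k)}$ large enough that $\theta\geq 2k$, and that the outcomes found below fall under the two cases of the proposition.

\emph{Finding an ordering.} Apply Lemma \ref{lem.leaf} with $Y=U$. Its first case is an enlargement, so we may assume the second, in which $|Z|=|U\cap Z|\leq|Y'|$. By Lemma \ref{lem.bsg} with $K=4k$, followed by Corollary \ref{cor.growth}, there is $T\subset U$ with
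\begin{equation}\label{eqn.T}
|T|\geq R^{-m}|U|/\kappa
\end{equation}
such that $P:=T\cup(-T)\cup\{0\}$ satisfies the hypothesis of Lemma \ref{lem.order} with $d=O(\log^4k)$. That lemma gives an additive $\psi:JP\to\R$ and a subgroup $H$ with
\begin{equation*}
|H|\leq\exp(O(L\log^4k))|U|.
\end{equation*}
If $|T\cap H|\geq|T|/2$ then $H$ is the required new subgroup, with the stronger bounds when $m=0$. Otherwise, replacing $\psi$ by $-\psi$ if necessary, the set $T^+:=\{x\in T:\psi(x)>0\}$ has size at least $|T|/4$. We shall show that in this case $m\geq 1$ and there is an enlargement.

\emph{Passing to one dyadic range.} Apply Lemma \ref{lem.leaf} with $Y=T^+$. As before we may assume the second case, so there is $Y''\subset T^+$ with $|Y''|\geq R^{-2m}|U|/4\kappa$ such that at least $|Y''|^2/4k$ pairs from $Y''$ have their sum in $U$. For $t\in\Z$ let
\begin{equation*}
D_t:=\{x\in JP:2^t\leq\psi(x)<2^{t+1}\}.
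\end{equation*}
If the member of a pair with the larger value of $\psi$ lies in $D_t$, then the sum lies in $D_t\cup D_{t+1}$. Hence
\begin{equation*}
\frac{|Y''|^2}{4k}\leq 2\sum_t|Y''\cap D_t|\,|U\cap(D_t\cup D_{t+1})|\leq 4|U|\max_t|Y''\cap D_t|.
\end{equation*}
After multiplying $\psi$ by a power of $2$, we therefore have a set $B\subset T\cap D_0$ with $|B|\geq\beta|U|$.

Let $\Sigma$ be the set of sums $b_1+\dots+b_j$ with $j\geq 1$, $b_i\in B$ and $\sum_i\psi(b_i)<J$. Such a sum has $j<J$, so all its partial sums lie in $JP$ and its value under $\psi$ is $\sum_i\psi(b_i)$. Consequently
\begin{equation}\label{eqn.semi}
u,v\in\Sigma\text{ and }\psi(u)+\psi(v)<J\quad\Longrightarrow\quad u+v\in\Sigma.
\end{equation}
Put $W_t:=U\cap\Sigma\cap D_t$ for $0\leq t\leq L$, so that $B\subset W_0$.

\emph{Finding a small layer.} We claim that $|W_t|\leq\theta$ for some $t\leq L$. If $m\geq 1$ this is immediate, because the $L+1$ sets $W_t$ are disjoint subsets of $U$.

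Suppose that $m=0$, so that $U=A$, and that $|W_t|>\theta$ for all $t\leq L$. For $t<L$, Lemma \ref{lem.turan} and (\ref{eqn.semi}) show that at least $|W_t|^2/2k$ pairs from $W_t$ have their sum in $W_{t+1}$. Each sum arises at most $|W_t|$ times, so $|W_{t+1}|\geq|W_t|/2k$.

Call $t<L$ \emph{slow} if $|W_{t+1}|\leq 2|W_t|$. Fix a power of two $s$, and list the elements of the slow layers with $s\leq|W_t|<2s$ in increasing order of $\psi$. An element of $W_t$ has fewer than $6s$ neighbours before it in the list, because the corresponding sums lie in $W_t\cup W_{t+1}$. The listed elements can thus be split greedily into $6s$ sum-avoiding sets, and so there are at most $6k$ such layers. There are $O(\log(|U|/\theta))=O(k\log k)$ choices of $s$, so the number $\sigma$ of slow indices is $O(k^2\log k)$. But
\begin{equation*}
|U|\geq|W_L|\geq 2^{L-\sigma}(2k)^{-\sigma}\theta,
\end{equation*}
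whence $L=O(k^2\log^2k)$. This is false if $C'$ is large enough, and the claim is proved.

\emph{Applying the greedy argument.} Take $t$ as in the claim. Since $|W_0|\geq\beta|U|=R^{2k+1}\theta$ we have $t\geq 1$, and the set $V:=W_0\cup\dots\cup W_{t-1}$ has size at least $R^{2k+1}\theta$. By (\ref{eqn.semi}) we have $(V+V)\cap U\subset V\cup W_t$, and $\psi$ maps $V$ into $[1,J)$. Lemma \ref{lem.descent} now shows that $m\geq 1$ and gives an enlargement.
\end{proof}

\section{Proof of the main theorem}

Each application of Proposition \ref{prop.step} covers a fixed proportion of the elements that remain. Two things have to be controlled when we repeat it: the number of subgroups, and the number of applications, which must not depend on $|A|$. We deal with the first by merging subgroups, and with the second by a Ramsey argument.

Fix $A$ and $k$ as in Theorem \ref{thm.main}, and $M\geq 2$ as in Proposition \ref{prop.step}. For a finite subgroup $H$ meeting $A$ put
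\begin{equation*}
\cost(H):=\log(|H|/|A\cap H|).
\end{equation*}
The point of the next lemma is that costs essentially add when subgroups are merged.

\begin{lemma}\label{lem.merge}
Suppose that $H$ and $H'$ are finite subgroups meeting $A$, and $\epsilon\in(0,1]$. Write $c:=\cost(H)+\cost(H')+\log\epsilon^{-1}$.
\begin{enumerate}
\item If some coset of $H'$ contains at least $\epsilon|A\cap H|$ elements of $A\cap H$, then $\cost(H+H')\leq c$.
\item If a proportion at least $\epsilon$ of the pairs in $(A\cap H)\times(A\cap H')$ have their sum in a finite set $U$, then $\cost(H+H')\leq c+\log(|U|/|A\cap H|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $|H+H'|=|H||H'|/|H\cap H'|$. In the first case $|H\cap H'|\geq\epsilon|A\cap H|$, so $|H+H'|\leq e^c|A\cap H'|$. In the second, each element of $U$ is the sum of at most $|H\cap H'|$ pairs, so $|H\cap H'||U|\geq\epsilon|A\cap H||A\cap H'|$ and $|H+H'|\leq e^c|U|$. Since $H+H'$ contains both $A\cap H$ and $A\cap H'$, the bounds follow.
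\end{proof}

For a list $\cH$ of finite subgroups meeting $A$, write $U(\cH)$ for the set of elements of $A$ lying in none of them, and $\cost(\cH)$ for the sum of their costs. We call $\cH$ a \emph{system} if it has at most $k$ members and each member $H$ has $|A\cap H|\geq|U(\cH)|/M$. A system $\cH'$ \emph{extends} $\cH$ if every member of $\cH$ is contained in a member of $\cH'$. Enlarging a member of a system to a bigger finite subgroup gives a system.

\begin{lemma}\label{lem.it}
Suppose that $\cH$ is a system with $|U(\cH)|\geq M$. Then it has an extension $\cH'$ with
\begin{equation*}
|U(\cH')|\leq(1-1/M)|U(\cH)|\quad\text{and}\quad\cost(\cH')\leq\cost(\cH)+O(M).
\end{equation*}
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop.step}. In its first case replace $H_i$ by $H_i+\langle y\rangle$, and in its second append $H$ to the list. This gives everything required, except that the list may now have $k+1$ members $H_1,\dots,H_{k+1}$.

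In that event let $U$ be the set they leave uncovered, and choose $h_i\in A\cap H_i$ uniformly and independently. Since $\phi(A)\leq k$, some two of these elements are always equal or neighbours. Put $\epsilon:=1/(k^2(k+3))$. There are then indices $i\neq j$ for which one of the $k+3$ events
\begin{equation*}
h_i=h_j,\qquad h_i+h_j\in U,\qquad h_i+h_j\in H_l\quad(1\leq l\leq k+1)
\end{equation*}
has probability at least $\epsilon$.

For the first event, part (1) of Lemma \ref{lem.merge} applies to $H_i$ and $H_j$. For the second, part (2) applies to them, and $|U|/|A\cap H_i|\leq M$. For the third we may assume that $i\neq l$, and on fixing a suitable value of $h_j$ we see that part (1) applies to $H_i$ and $H_l$. In each case we can replace two members by their sum, and this raises the total cost by $O(\log kM)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Put $n:=(k+1)^{2k+1}$ and $\delta:=1/kn^2$. Starting from the empty system $\cH_1$, we try to construct systems $\cH_2,\dots,\cH_n$, each extending the one before, such that the sets $U_j:=U(\cH_j)$ have the following properties.
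\begin{enumerate}
\item[(a)] $|U_j|\leq\delta|U_{j-1}|$.
\item[(b)] If $i<j$, $H\in\cH_j$, $2y\in H$ and $|U_i\cap(y+H)|\geq\delta|U_i|$, then $y\in H$.
\end{enumerate}
We halt as soon as the current system leaves fewer than $M$ elements uncovered.

Given $\cH_{j-1}$, we obtain (a) by applying Lemma \ref{lem.it} at most $\lceil M\log\delta^{-1}\rceil$ times. Then, for as long as (b) fails, we replace the offending $H$ by $H+\langle y\rangle$. Each replacement raises the cost by at most $\log 2$, and raises $\sum_H\sum_{i<j}|U_i\cap H|/|U_i|$ by at least $\delta$. There are therefore at most $kn/\delta$ replacements. It follows that every system met in the construction has cost at most
\begin{equation*}
n\cdot O(M^2\log\delta^{-1}+kn/\delta)=k^{O(k)}.
\end{equation*}

We claim that the construction halts. If not, choose $y_j\in U_j$ uniformly and independently for $1\leq j\leq n$. For $i<j$ consider the following events:
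\begin{itemize}
\item $y_i=y_j$;
\item $y_i+y_j\in U_{i+1}$;
\item for a given $H\in\cH_j$, both $y_i+y_j\in H$ and $|U_i\cap(y_i+H)|<\delta|U_i|$.
\end{itemize}
Conditioning on $y_j$, and using (a) for the first two, we see that each has probability at most $\delta$. As $\binom n2(k+2)\delta<1$, we can fix the $y_j$ so that none of these events occurs.

Give a pair $i<j$ the colour $0$ if $y_i+y_j\notin A$. Otherwise $y_i+y_j$ lies in a member of $\cH_{i+1}$, and we colour the pair by the position of such a member in that list. There are at most $k+1$ colours. As in the proof of Ramsey's theorem \cite{es}, we repeatedly take the least remaining index and keep the largest colour class among the later ones. This gives $i_1<\dots<i_{2k+1}$ such that the colour of $(i_a,i_b)$, for $a<b$, depends only on $a$. Write $j:=i_{2k+1}$.

If $k$ of the first $2k$ indices had colour $0$, the corresponding elements and $y_j$ would form a sum-avoiding set of size $k+1$. So at least $k+1$ of them have a subgroup as their colour. Each of these subgroups lies in a member of $\cH_j$. Hence two of them, belonging to indices $i<i'$ say, lie in the same $H\in\cH_j$, and
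\begin{equation*}
y_i+y_{i'},\quad y_i+y_j,\quad y_{i'}+y_j\in H.
\end{equation*}
Thus $2y_i\in H$. Since the third event does not occur, $|U_i\cap(y_i+H)|\geq\delta|U_i|$, and so $y_i\in H$ by (b). But then $y_j\in H$, contradicting $y_j\in U_j$. This proves the claim.

We now have a system $H_1,\dots,H_m$ of cost $k^{O(k)}$ whose uncovered set $U$ has size less than $M$. This gives the theorem unless $m=k$ and there is some $a\in U$. Suppose that this is so, and put $\epsilon:=1/(k^2(k+3))$ again. If some $H_i$ has $|A\cap H_i|\leq M/\epsilon$ then we discard it, and the uncovered set still has size $k^{O(k)}$.

Otherwise, run the random argument in Lemma \ref{lem.it} with the $k+1$ elements $h_1,\dots,h_k,a$. A given pair has its sum in $U$ with probability less than $\epsilon$, and the events $h_i=a$ and $h_i+a\in H_i$ are impossible. In all the remaining cases there are $i\neq l$ such that a coset of $H_l$ contains at least $\epsilon|A\cap H_i|$ elements of $A\cap H_i$. We merge $H_i$ and $H_l$ using part (1) of Lemma \ref{lem.merge}. Either way we are left with $k-1$ subgroups satisfying the stated bounds, and the proof is complete.
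\end{proof}

\end{document}
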